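\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*)}
\def\R{\mathbb R}
\def\C{\mathscr C}
\def\X{\mathcal X}
\def\e{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Large data for Vlasov--Poisson with a trapping potential]{Modified scattering of large data solutions to the Vlasov--Poisson system with a trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

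\begin{abstract}
We describe the long time behavior of solutions of arbitrary size to the two-dimensional Vlasov--Poisson system with the potential $-|x|^2/2$. The data are bounded and integrable, with mild velocity weights. For repulsive interactions, every solution has modified scattering, and the scattering operator is a bijection of the space of data. For attractive interactions, every solution splits into finitely many bound components and a part with modified scattering. There is no bound component if $\|f_0\|_{L^1}\|f_0\|_{L^\infty}<\kappa_*$. The threshold $\kappa_*$ is optimal, is attained, and lies between $14.22$ and $14.69$. For $C^1$ data, the distance to the scattering state is of exact order $te^{-2t}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the \emph{Vlasov--Poisson system with the potential $-|x|^2/2$} in the plane,
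\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+x\cdot\nabla_vf-\mu\nabla_x\phi\cdot\nabla_vf=0,\\
\nabla_x\phi=K*\rho(f),\qquad \rho(f)=\int_{\R^2}f\dd v,\qquad K(x)=\frac{x}{2\pi|x|^2},\\
f(0,x,v)=f_0(x,v)\ge0,
\end{cases}
\end{equation}
where $x,v\in\R^2$. The particles attract each other if $\mu=1$ and repel each other if $\mu=-1$. The linearized flow has a hyperbolic fixed point and spreads the particles exponentially fast. We ask when this dispersion survives a self-interaction of arbitrary strength.

Without external potential, large solutions are global in dimension two \cite{UO} and in dimension three \cite{Pf,LP,Sch}. In dimension three, small solutions disperse \cite{BD} and scatter along logarithmically corrected trajectories \cite{CK,IPWW}. Pankavich \cite{Pa} replaced smallness by an assumption on the decay of the field. Wave operators were constructed in \cite{FOPW}, and Bigorgne \cite{Bi} showed that they are homeomorphisms between open subsets of a single function space.

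For \eqref{VP}, A.~Velozo Ruiz and R.~Velozo Ruiz \cite{VV} proved sharp decay of small solutions. Our starting point is the theorem of Bigorgne, Velozo Ruiz and Velozo Ruiz \cite{BVV}. It gives modified scattering, at the rate $(1+t)^{16}e^{-t}$, for data which are small in a weighted $C^3$ norm. Huang and Kwon \cite{HK} used a lens transform to treat data for which $\sqrt{f_0}$ is small in a $C^1$ norm with velocity weights only. They also built wave operators for small and more regular final states. For the one-dimensional repulsive system, Huang \cite{Hu} recently obtained modified scattering for large data, by a monotonicity argument based on the one-dimensional identity $\partial_x^2\phi=\rho\ge0$. To our knowledge, all earlier scattering results in dimension two require small data. For the Schr\"odinger equation with the same potential, see Carles \cite{Ca}.

Here we remove the smallness assumption in dimension two. We treat both signs of $\mu$, and we assume neither symmetry nor differentiability.

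\subsection{A first look at the results}
Let $u=(x+v)/2$ be the unstable coordinate. Given a finite measure $Q_\infty$ on $\R^2$, set $\nabla\phi_{\rm asymp}=K*Q_\infty$. The modified characteristics of \cite{BVV} are
\begin{equation}\label{modchar}
\begin{aligned}
X_\C(t,x,v)&=x\cosh t+v\sinh t+\tfrac\mu2te^{-t}\nabla\phi_{\rm asymp}(u),\\
V_\C(t,x,v)&=x\sinh t+v\cosh t-\tfrac\mu2te^{-t}\nabla\phi_{\rm asymp}(u).
\end{aligned}
\end{equation}
A \emph{bound state} is a nonzero solution, defined for all $t\in\R$, whose support stays in a fixed compact subset of phase space. We define
\[
\kappa_*:=\inf\big\{\|g\|_{L^1_{x,v}}\|g\|_{L^\infty_{x,v}}:\ g\text{ is a bound state for }\mu=1\big\}.
\]
The following statements are made precise in Section \ref{sec:main}.

\begin{theorem}[Large data modified scattering]\label{thm:intro}
Let $f_0$ be bounded and integrable, with mild velocity weights. Assume that $\mu=-1$, or that $\mu=1$ and $\|f_0\|_{L^1}\|f_0\|_{L^\infty}<\kappa_*$.
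\begin{enumerate}
\item We have $\rho(f)\lesssim e^{-2t}$ and $|\nabla_x\phi|\lesssim e^{-t}$.
\item The function $f(t,X_\C,V_\C)$ converges to a scattering state $f_\infty$. The map $f_0\mapsto f_\infty$ is a bijection of this set of data onto itself.
\item For nonzero data in a weighted $C^1$ space, $\|f(t,X_\C,V_\C)-f_\infty\|_{L^\infty}$ is comparable to $te^{-2t}$ for large $t$.
\end{enumerate}
For $\mu=1$, scattering fails for some datum with $\|f_0\|_{L^1}\|f_0\|_{L^\infty}=\kappa_*$. Moreover, if $j$ is the first positive zero of the Bessel function $J_1$, then
\[
14.22\ldots=\tfrac{128}{9}<\kappa_*<j^2=14.68\ldots
\]
\end{theorem}

\begin{theorem}[Bound components and radiation]
Let $\mu=1$. A solution of any size is the sum of a part with modified scattering and of at most $\|f_0\|_{L^1}\|f_0\|_{L^\infty}/\kappa_*$ further components. Each of these travels along a linear characteristic and approaches the set of bound states. It contributes a Dirac mass to $Q_\infty$.
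\end{theorem}

\begin{remark}
The proof is organized around the limit $Q_\infty$ of the rescaled spatial density. We first construct it as a measure, before any decay is known, by averaging the force along characteristics as in Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sch}. Each atom of $Q_\infty$ produces a bound state, to which a virial identity applies. This step follows the compactness and rigidity scheme of Kenig and Merle \cite{KM}, and the resulting decomposition is in the spirit of Tao \cite{Ta}. Away from the atoms, small balls have small $Q_\infty$-measure. This fact takes the place of the smallness of the data.
\end{remark}

\begin{remark}
The number $j^2$ comes from an explicit isotropic steady state and is a natural candidate for $\kappa_*$. We show that anisotropic steady states do better, but we do not find a closed formula for $\kappa_*$. We do not prove that a bound component converges to a single bound state. The constants in the decay estimates depend on the solution, and we do not bound them by norms of $f_0$.
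\end{remark}

\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec:prelim}.} Potential estimates, coordinates, and well-posedness.
\item \textbf{Section \ref{sec:main}.} Precise statements.
\item \textbf{Section \ref{sec:unif}.} Uniform bounds and the construction of $Q_\infty$.
\item \textbf{Section \ref{sec:bound}.} Bound states, the atoms of $Q_\infty$, and the threshold.
\item \textbf{Section \ref{sec:scat}.} Sharp decay and modified scattering away from the atoms.
\item \textbf{Section \ref{sec:reg}.} Regularity of the scattering state and optimal rates.
\item \textbf{Section \ref{sec:wave}.} Wave operators and asymptotic completeness.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $\jb v=(1+|v|^2)^{1/2}$. Fix $k>2$ and $0<\theta<\min(\frac12,k-2)$. The space of data is
\[
\X:=\big\{f_0\ge0:\ \jb v^kf_0\in L^\infty_{x,v},\ \jb v^\theta f_0\in L^1_{x,v}\big\}.
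\]
Unless stated otherwise, the constants in $\lesssim$ may depend on the solution, but not on the time, the point, or the characteristic. The image of a measure $\nu$ by a map $y$ is denoted by $y_\#\nu$.

\subsection{Potential estimates}
Let $\omega(r)=r(1+\log_+(1/r))$. This function is increasing, subadditive and submultiplicative, and $\omega(r)=r$ for $r\ge1$. We use Osgood's lemma in the following form, which comes from the inequality $\int_c^{Y}\dd r/\omega(r)\le L$.

\begin{lemma}\label{osgood}
Let $Y\ge0$ be bounded, with $Y(t)\le c+|\int_{t_0}^t\kappa\,\omega(Y)\dd\tau|$, where $c\ge0$, $\kappa\ge0$ and $\int\kappa\le L$. Then $Y\le e^{L+1}\max(c,c^{\exp(-L)})$.
\end{lemma}

\begin{lemma}\label{kernel}
Let $\mathfrak m$ be a finite positive measure on $\R^2$, and let $B=B(x,r)$.
\begin{enumerate}
\item With an absolute constant, and for $0<r\le\infty$,
\[
(|K|*\mathfrak m)(x)\lesssim\big(\|\mathfrak m\|_{L^\infty(B)}\,\mathfrak m(B)\big)^{1/2}+\mathfrak m(\R^2)/r.
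\]
\item With an absolute constant, and for $|x-x'|\le r/2$,
\[
|K*\mathfrak m(x)-K*\mathfrak m(x')|\lesssim\big(r\|\mathfrak m\|_{L^\infty(B)}+\mathfrak m(\R^2)/r\big)\,\omega(|x-x'|/r).
\]
\item Let $\nu$ be a positive measure, $w\ge1$ a weight, and $y_1,y_2$ two maps into $\R^2$. Assume that the measures $(y_i)_\#(w^\theta\nu)$ have mass at most $A$, and density at most $A$ on $B$. Then
\[
\int|K(x-y_1)-K(x-y_2)|\dd\nu\le C_{r,\theta}A
\begin{cases}\omega(\eta)&\text{if }|y_1-y_2|\le\eta w^\theta,\\ \eta^\theta&\text{if }|y_1-y_2|\le\eta w.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split $B$ at a radius $r'$ and optimize in $r'$. For (c), put $r_i=|x-y_i|$. The integrand is at most $\sum_i\min(r_i^{-1},|y_1-y_2|r_i^{-2})$. In the first case this is at most $w^\theta\sum_i\min(r_i^{-1},\eta r_i^{-2})$, and in the second at most $\eta^\theta w^\theta\sum_ir_i^{-1-\theta}$. Use the density bound where $r_i<r$ and the mass bound elsewhere. For (b), rescale to $r=1$ and apply (c) on $B(x,\frac12)$ with $w=1$, $y_1(y)=y$ and $y_2(y)=y+x-x'$.
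\end{proof}

By a \emph{solution} on a time interval we mean a weakly continuous family of nonnegative functions $f(t)\in L^1\cap L^\infty$ such that $\rho(f)$ is bounded on compact time intervals and $f$ is constant along the characteristics
\[
\dot X=V,\qquad\dot V=X-\mu\nabla_x\phi(t,X).
\]
By Lemma \ref{kernel}, the force is bounded and log-Lipschitz in $x$, locally uniformly in time. The characteristic flow therefore consists of homeomorphisms preserving Lebesgue measure, and the $L^p$ norms of $f$ are conserved.

\subsection{Coordinates adapted to the linear flow}
For $t\ge0$ let $R(t)=2\cosh t$ and $\e(t)=(1+e^{2t})^{-1}$, so that $e^t\le R\le2e^t$ and $\e\le e^{-2t}$. Along a characteristic, set
\[
b=V\cosh t-X\sinh t,\qquad a=\tfrac12e^{-t}(X+V),\qquad q=X/R.
\]
Up to a factor, $(q,b)$ are the lens variables of \cite{HK}, and $a$ is one of the conserved weights of \cite{BVV}. Define the rescaled density and force
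\[
\varrho(t,y)=R^2\rho(f)(t,Ry),\qquad G(t,y)=-\tfrac\mu2K*\varrho(t,y)=-\tfrac\mu2R\,\nabla_x\phi(t,Ry).
\]
The characteristic system becomes
\begin{equation}\label{ode}
\dot b=G(t,q),\qquad\dot a=\e\,G(t,q),\qquad q=a-\e b.
\end{equation}
At $t=0$ we have $(b,a)=(v,u)$. We often regard functions on phase space as functions of $(v,u)$, with $\mathrm dx\dd v=4\dd v\dd u$. A characteristic is labelled by its initial value $z=(b_0,a_0)$. If $\nu=f_0\dd x\dd v$, then $\varrho(t)=q(t)_\#\nu$.

Suppose that each characteristic carries a weight $w\ge1$, and that $f\le Aw^{-k}$ on it. We denote by $\varrho^\sharp\ge\varrho$ the rescaled density of $w^\theta f$. Unless stated otherwise, $w=\jb{b_0}$. The next lemma also holds when $f$ is transported by a prescribed force.

\begin{lemma}\label{density}
Fix $(t,y)$ and $c\in\R^2$. If every characteristic with $q(t)=y$ satisfies $|b(t)-c|\le L_1+L_2w$, then $\varrho^\sharp(t,y)\le C_{k,\theta}A(L_1^2+L_2^2)$.
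\end{lemma}

\begin{proof}
At fixed $x$ we have $\mathrm dv=4R^{-2}\dd b$, so $\varrho^\sharp(t,y)\le4A\int w^{\theta-k}\dd b$. Where $|b-c|\ge2L_1$ we have $w\ge\max(1,|b-c|/(2L_2))$. Since $k-\theta>2$, the claim follows.
\end{proof}

\subsection{Well-posedness}
The following is the classical log-Lipschitz argument; compare \cite{MP,Lo}.

\begin{proposition}\label{wp}
Let $T\ge0$, and prescribe $f(T)\ge0$ with $f(T)\in L^1$ and $\jb b^kf(T)\in L^\infty$. There is a unique solution on $[0,\infty)$ with this value at time $T$.
\end{proposition}

\begin{proof}
Let $G^0=0$, and let $G^{n+1}$ be the force obtained by transporting $f(T)$ with $G^n$. Lemma \ref{density} with $w=\jb{b(T)}$ and Lemma \ref{kernel}(a) give
\[
\|G^{n+1}(t)\|_\infty\le C+C\Big|\int_T^t\|G^n(\tau)\|_\infty\dd\tau\Big|.
\]
Hence the forces and densities are bounded on compact time intervals, uniformly in $n$. Let $D_{n,m}(t)$ be the uniform distance between the flows of $G^n$ and $G^m$. Lemma \ref{kernel}(b),(c) gives
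\[
D_{n,m}(t)\lesssim\Big|\int_T^t\omega(D_{n,m})+\omega(D_{n-1,m-1})\dd\tau\Big|
\]
on such intervals. By Lemma \ref{osgood}, $\limsup_{n,m\to\infty}D_{n,m}=0$. The flows and forces thus converge, and the limit defines a solution. The same inequality for two solutions gives uniqueness.
\end{proof}

\section{The main results}\label{sec:main}

\begin{theorem}[The threshold]\label{thm:threshold}
For $\mu=-1$ there is no bound state. For $\mu=1$ the infimum $\kappa_*$ is attained, and $128/9<\kappa_*<j^2$.
\end{theorem}

For a function $g$ on phase space, let $Q[g](u)=4\int g\dd v$, the integral being taken at fixed $u$. This is the stable average of \cite{BVV}, normalized to have the same mass as $g$.

\begin{theorem}[Asymptotics of an arbitrary solution]\label{thm:res}
Let $\mu=\pm1$ and $f_0\in\X$. Then $\varrho(t)$ converges weakly to a measure $Q_\infty$ of mass $\|f_0\|_{L^1}$, whose set of atoms $\Sigma$ is finite. There is a decomposition $f=f^{\rm rad}+\sum_{\xi\in\Sigma}f^\xi$ into nonnegative functions, constant along the characteristics, with the following properties.
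\begin{enumerate}
\item The mass of $f^\xi$ is $m_\xi:=Q_\infty(\{\xi\})$. Every sequence $t_n\to\infty$ has a subsequence along which
\[
f^\xi\big(t_n+t,\ x+R(t_n+t)\xi,\ v+\dot R(t_n+t)\xi\big)
\]
converges weakly, for each $t\in\R$, to a bound state of mass $m_\xi$. In particular, $\Sigma=\emptyset$ if $\mu=-1$, and $m_\xi\|f_0\|_{L^\infty}\ge\kappa_*$ if $\mu=1$.
\item With $D(t,x)=\min\big(e^t,\min_{\xi\in\Sigma}\jb{x-R(t)\xi}\big)$, we have $\rho(f)\lesssim D^{-2}$ and $|\nabla_x\phi|\lesssim D^{-1}$.
\item Define \eqref{modchar} with this $Q_\infty$, for $u\notin\Sigma$. Then $f^{\rm rad}(t,X_\C,V_\C)$ converges to a function $f_\infty$ in $L^p$ for all $1\le p<\infty$, and
\[
Q_\infty=Q[f_\infty]+\sum_{\xi\in\Sigma}m_\xi\delta_\xi.
\]
If $\Sigma=\emptyset$, then $f_\infty\in\X$ and $f_\infty=f_0\circ\Phi_\infty^{-1}$ for a measure-preserving homeomorphism $\Phi_\infty$ of $\R^4$.
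\end{enumerate}
\end{theorem}

\begin{definition}
A solution \emph{scatters} to $f_\infty\in\X$ if $f(t,X_\C,V_\C)\to f_\infty$ in $L^1$, where \eqref{modchar} is defined with the measure $Q[f_\infty]$.
\end{definition}

\begin{corollary}\label{cor}
For $f_0\in\X$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Sigma=\emptyset$;
\item $\|\rho(f)(t)\|_\infty\to0$;
\item $\rho(f)\lesssim e^{-2t}$ and $|\nabla_x\phi|\lesssim e^{-t}$;
\item $f$ scatters.
\end{enumerate}
They always hold if $\mu=-1$. If $\mu=1$, they hold when $\|f_0\|_{L^1}\|f_0\|_{L^\infty}<\kappa_*$, and they fail for some compactly supported $f_0$ with $\|f_0\|_{L^1}\|f_0\|_{L^\infty}=\kappa_*$.
\end{corollary}

\begin{theorem}[Regularity and optimal rates]\label{thm:reg}
Let $f$ be a solution which scatters. Assume that $k>3$, $N\ge1$, $f_0\in C^N$, $\jb vf_0\in L^1$, and $\jb v^k\partial^\alpha f_0\in L^\infty$ for $|\alpha|\le N$. Set $h(t)=f(t,X_\C,V_\C)$.
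\begin{enumerate}
\item We have $f_\infty\in C^N$ and $h(t)\to f_\infty$ in $C^N_{\rm loc}$. Moreover, $\jb v^{k'}|\partial^\alpha h|\lesssim1$ for each $k'<k$ and $|\alpha|\le N$.
\item We have $\|Q[h(t)]-Q_\infty\|_\infty\lesssim e^{-2t}$, and each of
\[
\|\varrho(t)-Q_\infty\|_\infty,\qquad\|R\,\nabla_x\phi(t,R\,\cdot)-\nabla\phi_{\rm asymp}\|_\infty,\qquad\|h(t)-f_\infty\|_\infty
\]
is $\lesssim(1+t)e^{-2t}$.
\item If $f_0\ne0$, each of the three displayed quantities is $\gtrsim te^{-2t}$ for large $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
The data in the modified scattering theorems of \cite{BVV} and \cite{HK} satisfy these hypotheses, with $k=6$ and with $(k,N)=(4,1)$ respectively.
\end{remark}

\begin{theorem}[Asymptotic completeness]\label{thm:wave}
Let $\mu=\pm1$. For each $f_\infty\in\X$ there is exactly one $f_0\in\X$ whose solution scatters to $f_\infty$. The map $f_0\mapsto f_\infty$ and the scattering operator $f_{-\infty}\mapsto f_\infty$ are therefore bijections of $\X$ if $\mu=-1$, and of $\{g\in\X:\|g\|_{L^1}\|g\|_{L^\infty}<\kappa_*\}$ if $\mu=1$.
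\end{theorem}

Here $f_{-\infty}$ is defined through the symmetry $(t,x,v)\mapsto(-t,x,-v)$, which preserves $\X$.

\section{Uniform bounds for large data solutions}\label{sec:unif}

\subsection{The force along a characteristic}
If $\rho\le\Lambda^2$, the force is $O(\Lambda)$. Its time average along a characteristic is much smaller.

\begin{lemma}\label{average}
Let $f$ be a solution on an interval $I$ of length at most one. Assume that $\|f\|_{L^1},\|f\|_{L^\infty}\le A$ and $\rho(f)\le\Lambda^2$, with $\Lambda\ge1$. Then every characteristic satisfies
\[
\int_I|\nabla_x\phi(t,X(t))|\dd t\le C_A\Lambda^{1/2}.
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $A$. It suffices to bound by a constant the integral over a subinterval $I'$ of length at most $\delta=\Lambda^{-1/2}/8$. For a second characteristic $X'$ put $Z=X'-X$. By Lemma \ref{kernel}(a), $|\ddot Z-Z|\le C_0\Lambda$. Let $P=(1+C_0)\Lambda^{1/2}$. We have to integrate $|Z|^{-1}$ over $t\in I'$ and over $X'$ distributed according to $f$.

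The regions $|Z|\ge1$ and $|Z|\le\Lambda^{-2}$ contribute $O(\delta)$. The particles with $|\dot Z|\le P$ have spatial density at most $\pi AP^2$. By Lemma \ref{kernel}(a), they contribute $O(\delta P)=O(1)$.

Suppose now that $|Z(t_0)|<1$ and $|\dot Z(t_0)|>P$ for some $t_0\in I'$. Duhamel's formula gives, on $I'$,
\[
|\dot Z(t)-\dot Z(t_0)|\le(\cosh\delta-1)|\dot Z(t_0)|+(1+C_0\Lambda)\sinh\delta\le\tfrac12|\dot Z(t_0)|.
\]
The component of $Z$ in the direction of $\dot Z(t_0)$ thus increases with speed at least $P/2$. Hence
\[
\int_{I'}\frac{\mathbf 1_{\Lambda^{-2}<|Z|<1}}{|Z|}\dd t\le\frac2P\int_{-1}^1\frac{\mathrm d\zeta}{\max(|\zeta|,\Lambda^{-2})}\lesssim\frac{1+\log\Lambda}{\Lambda^{1/2}}\lesssim1.
\]
Integrating over $X'$ concludes the proof.
\end{proof}

\begin{proposition}\label{uniform}
If $f_0\in\X$, then $\rho(f)$ and $\nabla_x\phi$ are bounded on $[0,\infty)\times\R^2$.
\end{proposition}

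\begin{proof}
Let $\Lambda^2=1+\sup_{[0,T]\times\R^2}\rho(f)$. We have $\dot b=-\mu\cosh t\,\nabla_x\phi$. Applying Lemma \ref{average} on unit intervals gives $|b(t)-b_0|\lesssim e^t\Lambda^{1/2}$ for $t\le T$. Lemma \ref{density} then yields $\varrho\lesssim e^{2t}\Lambda$. Thus $\Lambda^2\lesssim\Lambda$, uniformly in $T$. The force is bounded by Lemma \ref{kernel}(a).
\end{proof}

\subsection{The limit measure}
We now know that $|G|\lesssim e^t$. By \eqref{ode}, $|b(t)-b_0|\lesssim e^t$ and $a(t)$ converges uniformly to a continuous function $a_\infty(z)$. For some $C_1\ge1$,
\begin{equation}\label{ainf}
|a(t)-a_\infty|\le C_1e^{-t},\qquad|q(t)-a_\infty|\le C_1\big(e^{-t}+e^{-2t}|b_0|\big).
\end{equation}
Since $X=Rq$ and $V=2e^ta-X$, it follows that
\begin{equation}\label{tube}
|X(t)-R(t)a_\infty|+|V(t)-\dot R(t)a_\infty|\lesssim1+e^{-t}|b_0|.
\end{equation}
By dominated convergence, $\varrho(t)$ converges weakly to
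\[
Q_\infty:=(a_\infty)_\#\nu.
\]
Let $\Sigma$ be the set of atoms of $Q_\infty$. For $\xi\in\Sigma$, let $f^\xi$ be the part of $f$ carried by the characteristics with $a_\infty=\xi$. Let $f^{\rm rad}$ be the part carried by those with label in $\Omega:=\{z:a_\infty(z)\notin\Sigma\}$.

\section{Bound states and the scattering threshold}\label{sec:bound}

\subsection{The virial identity}

\begin{lemma}\label{virial}
If $g$ is a bound state of mass $m$, then $\mu=1$ and $m\|g\|_{L^\infty}\ge128/9$.
\end{lemma}

\begin{proof}
Symmetrization gives $\int x\cdot(K*\rho)\rho\dd x=m^2/(4\pi)$. Therefore
\begin{equation}\label{vir}
\frac{\mathrm d}{\mathrm dt}\int x\cdot v\,g\dd x\dd v=\int(|x|^2+|v|^2)g\dd x\dd v-\frac{\mu m^2}{4\pi}.
\end{equation}
For given mass and supremum, the integral on the right is minimal exactly when $g/\|g\|_{L^\infty}$ is the indicator of a centered ball of $\R^4$. This gives
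\begin{equation}\label{bath}
\int(|x|^2+|v|^2)g\dd x\dd v\ge\frac{2\sqrt2}{3\pi}\,m^{3/2}\|g\|_{L^\infty}^{-1/2}.
\end{equation}
Since $\int x\cdot v\,g$ is bounded in time, the right side of \eqref{bath} is at most $\mu m^2/(4\pi)$.
\end{proof}

\subsection{Atoms produce bound states}

\begin{lemma}\label{compact}
Let $T_n\to\infty$. Let $g_n\ge0$ be defined for $|t|\le T_n$, bounded by $A$, supported in a fixed ball, and of mass $m_n\to m>0$. Assume that $g_n$ is transported by $\ddot X=X+F_n(t,X)$, where the $F_n$ are continuous, uniformly bounded and uniformly log-Lipschitz in $x$. Assume also that $F_n+\mu K*\rho(g_n)\to0$ pointwise. Then a subsequence converges weakly, at every time, to a bound state $g\le A$ of mass $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{osgood}, the flows $Z_n$ issued from $t=0$ are locally equicontinuous. Along a subsequence, $Z_n\to Z$ locally uniformly and $g_n(0)\to g(0)$ weakly-$*$ in $L^\infty$. Then $g_n(t)=Z_n(t)_\#g_n(0)$ converges weakly to $g(t):=Z(t)_\#g(0)$, which is bounded by $A$ and has mass $m$. The densities $\rho(g_n)$ are uniformly bounded and supported in a fixed ball, and $K\in L^1_{\rm loc}$. Hence $F_n\to-\mu K*\rho(g)$ pointwise, and locally uniformly in $x$ by equicontinuity. Passing to the limit in the integral equation for $Z_n$ shows that $Z$ is the characteristic flow of $g$.
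\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}(a)]
Let $\xi\in\Sigma$ and $t_n\to\infty$. For $|t|\le t_n/2$, take the part of $f^\xi(t_n+t)$ with $|b_0|\le e^{t_n/2}$, translate it as in the statement, and call the result $g_n(t)$. By \eqref{tube}, $g_n$ is supported in a fixed ball. Its mass tends to $m_\xi$. Since $\ddot R=R$, it is transported by $\ddot X=X+F_n(t,X)$, where
\[
F_n(t,x)=-\mu\nabla_x\phi\big(t_n+t,x+R(t_n+t)\xi\big).
\]
By Proposition \ref{uniform}, these forces are uniformly bounded and log-Lipschitz.

The difference $F_n+\mu K*\rho(g_n)$ is the force exerted by the remaining particles. If $a_\infty\ne\xi$, then $|X-R\xi|=R|q-\xi|\to\infty$. So for fixed $t,x,r$, the mass of the remaining particles in $B(x,r)$ tends to zero. Their density is bounded, and Lemma \ref{kernel}(a) gives $\limsup_n|F_n+\mu K*\rho(g_n)|(t,x)\lesssim1/r$ for every $r$. Lemma \ref{compact} now provides a bound state $g\le\|f_0\|_{L^\infty}$ of mass $m_\xi$. The discarded part of $f^\xi$ has mass $o(1)$, so it does not affect the limit. By Lemma \ref{virial}, $\mu=1$ and $m_\xi\|f_0\|_{L^\infty}\ge\kappa_*\ge128/9$. In particular, $\Sigma$ is finite.
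\end{proof}

\subsection{Steady states}

\begin{proposition}\label{steady}
For $\mu=1$ there is a nonzero stationary solution $g\in C_c^\infty(\R^4)$ such that $\|g\|_{L^1}\|g\|_{L^\infty}<j^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ansatz.} Write $r=\sqrt{2\pi}|x|$. For small $|\lambda|$ and $r\le4$, let $p(r)=(1-\lambda r^2)^{-1/2}$. Let $\Theta:\R\to[0,1]$ vanish on $(-\infty,0]$, and let $\psi$ solve
\begin{equation}\label{psi}
\psi''+\frac{\psi'}r+p\int_0^\psi\Theta=1,\qquad\psi(0)=c>0,\quad\psi'(0)=0.
\end{equation}
Suppose that $\psi$ has a first zero $r_0<4$. With $v_\parallel,v_\perp$ the radial and angular components of $v$, set
\[
\mathcal E=\psi(r)-\tfrac\pi2|v|^2+\pi^2\lambda(x\wedge v)^2=\psi(r)-\tfrac\pi2\big(v_\parallel^2+(1-\lambda r^2)v_\perp^2\big),\qquad g=\mathbf 1_{r<r_0}\Theta(\mathcal E).
\]
For $r\le r_0$ we find $\rho(g)=2p\int_0^\psi\Theta$, so \eqref{psi} reads $\Delta_x(\psi/\pi)=2-\rho(g)$. By radial symmetry, $\nabla_x(\psi/\pi)=x-K*\rho(g)$ there. Hence $\mathcal E$ is constant along characteristics inside the disc. As $\mathcal E\le0$ at $r=r_0$, the set $\{r<r_0,\ \mathcal E>0\}$ is invariant. Thus $g\le1$ is a compactly supported stationary solution, with mass
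\begin{equation}\label{mass}
\int_0^{r_0}\rho(g)\,r\dd r=r_0^2-2r_0\psi'(r_0).
\end{equation}

\emph{Step 2: the choice $\Theta=\mathbf 1_{(0,\infty)}$.} Up to the first zero, \eqref{psi} is the linear equation $\psi''+\psi'/r+p\psi=1$. For $\lambda=0$, one solution is $\psi_0=1-J_0/J_0(j)$, where $J_0(j)<0$. It is positive on $[0,j)$, and $\psi_0(j)=\psi_0'(j)=0$, $\psi_0''(j)=1$. The corresponding isotropic state has mass $j^2$.

For the linear equation, the map $(c,r_0)\mapsto(\psi(r_0),\psi'(r_0))$ has Jacobian $\operatorname{diag}(J_0(j),1)$ at this solution. The implicit function theorem gives $c(\lambda)$ and $r_0(\lambda)$ with $\psi(r_0)=\psi'(r_0)=0$. Since $\psi''>0$ near $j$, we still have $\psi>0$ on $[0,r_0)$. Multiplying the equation by $rJ_0$ and integrating gives
\[
r_0J_1(r_0)=\int_0^{r_0}(p-1)\psi J_0\,r\dd r.
\]
The functions $r^3J_0$ and $r^3J_0^2$ have the primitives
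\[
r^3J_1+2r^2J_0-4rJ_1\qquad\text{and}\qquad\tfrac16r^4(J_0^2+J_1^2)+\tfrac13r^3J_0J_1-\tfrac13r^2J_1^2.
\]
Differentiating at $\lambda=0$, we obtain
\[
jJ_0(j)\,r_0'(0)=\frac12\int_0^jr^3\psi_0J_0\dd r=j^2J_0(j)\Big(1-\frac{j^2}{12}\Big).
\]
Since $j^2>12$, we have $r_0'(0)<0$. Fix a small $\lambda>0$. The mass $r_0(\lambda)^2$ is then less than $j^2$.

\emph{Step 3: smoothing.} Increase $c$ slightly. This adds to $\psi$ a small positive multiple of a function close to $J_0$, which is negative near $j$. So the first zero becomes simple, while \eqref{mass} stays below $j^2$. Now take $\Theta$ smooth and equal to $1$ on $[\delta,\infty)$. As $\delta\to0$, the nonlinearity $\int_0^\psi\Theta$ is $1$-Lipschitz and converges uniformly, so the solutions of \eqref{psi} converge in $C^1$. For small $\delta$, the first zero remains simple and the mass remains below $j^2$. Finally, $g$ is smooth because $\mathcal E<0$ for $r$ slightly larger than $r_0$.
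\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
Lemma \ref{virial} settles the case $\mu=-1$. Together with Proposition \ref{steady}, it gives $128/9\le\kappa_*<j^2$.

Let $(g_n)$ be a minimizing sequence. The symmetry $g\mapsto L^{-2}g(t,x/L,v/L)$ preserves $\|g\|_{L^1}\|g\|_{L^\infty}$, so we may assume that $\|g_n\|_{L^\infty}=1$. A characteristic which is bounded on $\R$ satisfies
\[
(X+V)(t)=\int_t^\infty e^{t-\tau}\nabla_x\phi\dd\tau,\qquad(X-V)(t)=\int_{-\infty}^te^{\tau-t}\nabla_x\phi\dd\tau.
\]
Let $\Lambda_n^2=1+\sup\rho(g_n)$. Lemma \ref{average} shows that $|x|+|v|\le C\Lambda_n^{1/2}$ on the support of $g_n$, with $C$ independent of $n$. Hence $\Lambda_n^2\le1+\pi C^2\Lambda_n$, and the supports lie in a fixed ball. Lemma \ref{compact} yields a bound state $g\le1$ of mass $\kappa_*$, which is a minimizer.

Suppose that $\kappa_*=128/9$. By \eqref{bath}, the right side of \eqref{vir} for this $g$ is nonnegative. It is then integrable in time. Let $\tilde g$ be a limit of the translates $g(n+\cdot)$, given by Lemma \ref{compact}. The right side of \eqref{vir} vanishes identically for $\tilde g$. By the case of equality in \eqref{bath}, $\tilde g$ is at all times the indicator of a ball $|x|^2+|v|^2\le r_1^2$. The invariance of its boundary means that $v\cdot(2x-\nabla_x\phi(x))=0$ on the sphere. Hence $\nabla_x\phi=2x$ and $\rho(\tilde g)=4$ for $|x|<r_1$. This contradicts $\rho(\tilde g)=\pi(r_1^2-|x|^2)$. \qed

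\section{Modified scattering for the distribution function}\label{sec:scat}

Let $f_0\in\X$. Recall that $\Sigma$ is finite, and define
\[
d(y)=\min(1,\operatorname{dist}(y,\Sigma)),\qquad\ell(t,y)=e^{-t}+d(y),
\]
with $d=1$ if $\Sigma=\emptyset$. The function $\ell$ is $1$-Lipschitz in $y$, and $e^{-t}\le\ell\le2$.

\subsection{Early and late times}
Fix $t$ and a characteristic, and put $y=q(t)$. By \eqref{ainf},
\begin{equation}\label{near}
|q(\tau)-y|\le2C_1\big(e^{-\tau}+e^{-2\tau}|b_0|\big),\qquad0\le\tau\le t.
\end{equation}
Call $\tau\in[0,t]$ \emph{late} if the right side is at most $d(y)/4$, and \emph{early} otherwise. An early time satisfies $e^\tau d(y)\lesssim\jb{b_0}^{1/2}$ and $e^{\tau-t}\le1$, so that $e^\tau\ell(t,y)\lesssim\jb{b_0}^{1/2}$. Since $|G(\tau)|\lesssim e^\tau$, we obtain
\begin{equation}\label{early}
\int_{\rm early}\|G(\tau)\|_\infty\dd\tau\lesssim\frac{\jb{b_0}^{1/2}}{\ell(t,y)}.
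\end{equation}
At a late time, $e^\tau d(y)\ge1$, and the quantities $\ell(\tau,q(\tau))$, $d(y)$ and $\ell(t,y)$ are comparable.

\subsection{A first decay estimate}

\begin{proposition}\label{rough}
We have $\varrho\lesssim e^{t/2}\ell^{-3/2}$ on $[0,\infty)\times\R^2$.
\end{proposition}

\begin{proof}
Fix $T$, and let $\mathcal N=1+\sup_{[0,T]\times\R^2}e^{-t/4}\ell^{3/4}|G|$, which is finite. The constants below do not depend on $T$. We integrate $\dot b=G$ over the early and the late times. With $\ell=\ell(t,q(t))$, this gives
\[
|b(t)|\lesssim\jb{b_0}\ell^{-1}+\mathcal Ne^{t/4}\ell^{-3/4}.
\]
By Lemma \ref{density} and $e^t\ell\ge1$,
\begin{equation}\label{rhoN}
\varrho\lesssim\mathcal N^2e^{t/2}\ell^{-3/2}\qquad\text{on }[0,T]\times\R^2.
\end{equation}
It remains to bound $\mathcal N$.

Let $\delta>0$. The restriction of $Q_\infty$ to $\R^2\setminus\Sigma$ is a finite measure without atoms. So there is $\eta\in(0,\frac18)$ such that it gives mass at most $\delta^2$ to every closed ball of radius $4\eta$. Choose $L\ge2C_1/\eta$ such that $\nu(|b_0|>L/2)\le\delta^2$.

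Consider $(t,y)$ with $t\le T$ and $e^t\ell\ge L$, where $\ell=\ell(t,y)$. Then $e^t\ge L/2$ and $\ell\le2d(y)$. Let $B=B(y,\eta\ell)$. If $|b_0|\le L/2$ and $q(t)\in B$, then \eqref{ainf} gives
\[
|a_\infty-y|\le\eta\ell+2C_1e^{-t}\le2\eta\ell\le4\eta\,d(y).
\]
Thus $a_\infty\notin\Sigma$ and $|a_\infty-y|\le4\eta$. We conclude that $\int_B\varrho(t)\le2\delta^2$. Lemma \ref{kernel}(a) and \eqref{rhoN} now yield
\[
|G(t,y)|\le C\delta\,\mathcal Ne^{t/4}\ell^{-3/4}+C(\eta\ell)^{-1}\le C(\delta\mathcal N+\eta^{-1})e^{t/4}\ell^{-3/4},
\]
with $C$ independent of $\delta$. Where $e^t\ell\le L$, the bound $|G|\lesssim e^t$ gives $e^{-t/4}\ell^{3/4}|G|\lesssim L^{3/4}$. Hence $\mathcal N\le C\delta\mathcal N+C_\delta$, and we take $\delta=1/(2C)$.
\end{proof}

\subsection{Sharp decay}

\begin{proposition}\label{sharp}
Every characteristic satisfies
\begin{equation}\label{key}
\Big|b(t)-b_0-\int_0^tG(\tau,q(t))\dd\tau\Big|\lesssim\frac{\jb{b_0}^{3/4}}{\ell(t,q(t))}.
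\end{equation}
Moreover, $\varrho^\sharp\lesssim\ell^{-2}$ and $|G|\lesssim\ell^{-1}$.
\end{proposition}

\begin{proof}
Let $y=q(t)$ and $d=d(y)$. At a late time, apply Lemma \ref{kernel}(b) on $B(y,d/2)$. Using Proposition \ref{rough}, \eqref{near}, and $\omega(r)\lesssim r^{3/4}$ for $r\le1$, we get
\[
|G(\tau,q(\tau))-G(\tau,y)|\lesssim\frac{(e^\tau d)^{1/2}}d\Big(\frac{\jb{b_0}}{e^\tau d}\Big)^{3/4}\lesssim\frac{\jb{b_0}^{3/4}}{\ell(t,y)}(e^\tau d)^{-1/4}.
\]
The last factor has integral at most $4$ over $\{e^\tau d\ge1\}$. Together with \eqref{early}, this proves \eqref{key}. The integral in \eqref{key} depends only on $(t,y)$, so it can serve as the center $c$ in Lemma \ref{density}. This gives $\varrho^\sharp\lesssim\ell^{-2}$. Lemma \ref{kernel}(a) with $r=\ell/2$ then bounds $G$.
\end{proof}

Since $R\,\ell(t,x/R)$ is comparable to $D(t,x)$, Theorem \ref{thm:res}(b) follows.

The weak limit $(a_\infty)_\#(\jb{b_0}^\theta\nu)$ of $\varrho^\sharp(t)$ has density $\lesssim d^{-2}$ outside $\Sigma$. Let $G_\infty=-\frac\mu2K*Q_\infty$ on $\R^2\setminus\Sigma$, and fix $d_0>0$. By Lemma \ref{kernel}, $G(t)$ and $G_\infty$ are bounded and log-Lipschitz on $\{d\ge d_0\}$, uniformly in $t$. Since $|q(t)-a_\infty|\lesssim e^{-t}\jb{b_0}$, Lemma \ref{kernel}(c) also gives
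\begin{equation}\label{Gconv}
|G(t,y)-G_\infty(y)|\le C_{d_0}e^{-\theta t}\qquad\text{if }d(y)\ge d_0.
\end{equation}

\subsection{Convergence of the flow}
Define
\[
\Phi_t(z)=\big(b(t)-tG_\infty(a(t)),\ a(t)\big).
\]
This is a measure-preserving homeomorphism from $\{a(t)\notin\Sigma\}$ onto $\mathcal Y=\R^2\times(\R^2\setminus\Sigma)$. Both sets have full measure. The point \eqref{modchar} has coordinates $b=v+tG_\infty(u)$ and $a=u$, so that
\[
f^{\rm rad}(t,X_\C,V_\C)=(f_0\mathbf 1_\Omega)\circ\Phi_t^{-1}(v,u).
\]
By \eqref{ainf} and \eqref{Gconv},
\[
|G(t,q(t))-G_\infty(a_\infty)|+t|G_\infty(a(t))-G_\infty(a_\infty)|\lesssim\jb{b_0}^\theta e^{-\theta t}.
\]
This holds on each compact subset of the open set $\Omega$ for $t$ large. If $\Sigma=\emptyset$, it holds on all of $\R^4$ for $t\ge0$. Hence $\Phi_t$ converges on $\Omega$ to a continuous map $\Phi_\infty=(b_\infty,a_\infty)$. In the same ranges,
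\begin{equation}\label{Phiconv}
|\Phi_t-\Phi_\infty|+|b(t)-tG_\infty(a_\infty)-b_\infty|\lesssim\jb{b_0}^\theta e^{-\theta t}.
\end{equation}
To invert $\Phi_\infty$ we need a backward stability estimate.

\begin{lemma}\label{backward}
Consider two characteristics with $|G(\tau,q_1)-G(\tau,q_2)|\le A\,\omega(|q_1-q_2|)$ on $[0,T]$. Assume that $|a_1-a_2|+|b_1-b_2|\le\eta\le1$ at time $T$. Then $|a_1-a_2|+|b_1-b_2|\le C(1+T)\eta^\gamma$ on $[0,T]$, where $C$ and $\gamma\in(0,1)$ depend only on $A$.
\end{lemma}

\begin{proof}
Let $Y(\tau)=\eta+\int_\tau^T|G(s,q_1)-G(s,q_2)|\dd s$. By \eqref{ode},
\[
|b_1-b_2|\le Y,\qquad|a_1-a_2|\le\eta+e^{-2\tau}Y,\qquad|q_1-q_2|\le\eta+2e^{-2\tau}Y.
\]
Therefore
\[
Y(\tau)\le\eta+AT\omega(\eta)+A\int_\tau^T\omega(2e^{-2s})\,\omega(Y(s))\dd s.
\]
The function $\omega(2e^{-2s})$ is integrable on $[0,\infty)$, and $\omega(\eta)\lesssim\eta^{1/2}$. Lemma \ref{osgood} concludes the proof.
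\end{proof}

\begin{proposition}\label{homeo}
The map $\Phi_\infty:\Omega\to\mathcal Y$ is a measure-preserving homeomorphism, and $\Phi_t^{-1}\to\Phi_\infty^{-1}$ locally uniformly on $\mathcal Y$.
\end{proposition}

\begin{proof}
Suppose that $\Phi_\infty(z_1)=\Phi_\infty(z_2)$. For large times both characteristics stay in a set $\{d\ge d_0\}$, and for bounded times $G$ is log-Lipschitz on $\R^2$. So Lemma \ref{backward} applies with $A$ independent of $T$, and with $\eta\lesssim e^{-\theta T}$ by \eqref{Phiconv}. Letting $T\to\infty$ gives $z_1=z_2$.

Next, let $(v,u)$ range over a compact subset of $\mathcal Y$, and consider the characteristic with label $z_t=\Phi_t^{-1}(v,u)$, for large $t$. It satisfies $a(t)=u$, $b(t)=v+tG_\infty(u)$ and $q(t)=u+O(te^{-2t})$. By \eqref{Gconv},
\[
\int_0^tG(\tau,q(t))\dd\tau=tG_\infty(u)+O(1).
\]
Then \eqref{key} gives $|b_0|\lesssim\jb{b_0}^{3/4}$, so $b_0$ is bounded. By \eqref{ainf}, $a_0$ is bounded and $a_\infty(z_t)$ stays away from $\Sigma$. Thus $z_t$ lies in a fixed compact set $\mathcal K\subset\Omega$.

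By \eqref{Phiconv}, $\Phi_\infty(z_t)\to(v,u)$ uniformly. The continuous injection $\Phi_\infty|_{\mathcal K}$ is a homeomorphism onto a compact set. Hence $(v,u)$ belongs to its image, and $z_t\to\Phi_\infty^{-1}(v,u)$ uniformly. Finally, for $\chi\in C_c(\mathcal Y)$, the functions $\chi\circ\Phi_t$ are eventually supported in a fixed compact set and converge uniformly to $\chi\circ\Phi_\infty$. So $\Phi_\infty$ preserves measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}(c)]
Let $\chi\in C_c(\Omega)$. Then $\chi\circ\Phi_t^{-1}\to\chi\circ\Phi_\infty^{-1}$ pointwise on $\mathcal Y$. All these functions have the same $L^p$ norm, so the convergence holds in $L^p$. By density, $(f_0\mathbf 1_\Omega)\circ\Phi_t^{-1}$ converges in $L^p$ to $f_\infty:=f_0\circ\Phi_\infty^{-1}$. The second component of $\Phi_\infty$ is $a_\infty$, which gives the formula for $Q_\infty$. If $\Sigma=\emptyset$, then \eqref{Phiconv} and $\Phi_0=\mathrm{id}$ give
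\begin{equation}\label{weights}
|\Phi_t(z)-z|\lesssim\jb{b_0}^\theta,\qquad0\le t\le\infty.
\end{equation}
Thus $\jb{b_\infty}$ is comparable to $\jb{b_0}$, and $f_\infty\in\X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:res}, (i) implies (iii) and (iv). Clearly (iii) implies (ii). By \eqref{tube}, an atom keeps a fixed amount of mass in a ball of fixed radius, so (ii) implies (i). If (iv) holds, then $a(t)_\#\nu\to Q[f_\infty]$ in $L^1$. Hence $Q_\infty=Q[f_\infty]$, which has no atoms. The sufficient conditions follow from Theorem \ref{thm:res}(a). The minimizer of Theorem \ref{thm:threshold} violates (ii).
\end{proof}

\section{Regularity of the scattering state and optimal rates}\label{sec:reg}

We prove Theorem \ref{thm:reg}. Here $\Sigma=\emptyset$, so $G$ is bounded and log-Lipschitz uniformly in time, and $h(t)=f_0\circ\Phi_t^{-1}$. By \eqref{ode},
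\begin{equation}\label{qrate}
|b(t)-b_0|\lesssim t,\qquad|a(t)-a_\infty|\lesssim e^{-2t},\qquad|q(t)-a_\infty|\lesssim(t+\jb{b_0})e^{-2t}.
\end{equation}

\subsection{Regularity}
Call a time-dependent function \emph{tame in $C^r$} if its global H\"older norm of order $r$ is $O((1+t)^n)$ for some $n$. Let $\Psi_t(z)=(b(t),a(t))$ and $g(t)=f_0\circ\Psi_t^{-1}$, so that
\begin{equation}\label{rhog}
\varrho(t,y)=4\int g(t,b,y+\e b)\dd b.
\end{equation}

\begin{lemma}\label{tame}
For some $\gamma\in(0,1)$, the functions $G(t)$ and $\Psi_t^{-1}-\mathrm{id}$ are tame in $C^{N+\gamma}$.
\end{lemma}

\begin{proof}
By Lemma \ref{backward}, $\Psi_t^{-1}-\mathrm{id}$ is tame in $C^\gamma$. Assume that it is tame in $C^r$, where $r-\gamma$ is an integer and $r<N$. The map $\Psi_t^{-1}(b,\cdot)$ takes values in $\{|b_0-b|\le Ct\}$. On this convex set the $C^N$ norm of $f_0$ is $\lesssim(1+t)^k\jb b^{-k}$. Hence $\|g(t,b,\cdot)\|_{C^r}\lesssim(1+t)^n\jb b^{-k}$ for some $n$. By \eqref{rhog}, $\varrho$ is tame in $C^r$. By the Schauder estimate $\|K*\varrho\|_{C^{r+1}}\lesssim\|\varrho\|_{C^r}+\|\varrho\|_{L^1}$, the force $G$ is tame in $C^{r+1}$.

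Now differentiate \eqref{ode} on $[0,t]$ with respect to the data at time $t$. Each derivative $(\beta,\alpha)$ of $(b,a)$ of order at most $r+1$ solves
\[
\dot\beta=\nabla G(\tau,q)(\alpha-\e\beta)+S,\qquad\dot\alpha=\e\dot\beta,
\]
and so does each H\"older quotient of a derivative of top order. The values at time $t$ are bounded. The source $S$ is a polynomial in derivatives and H\"older quotients of $G$, of order at most $r+1$, and in those of $q$ of lower order. Let $Y(\tau)=1+\int_\tau^t|\dot\beta|$. As in Lemma \ref{backward}, $|\alpha-\e\beta|\lesssim1+e^{-2\tau}Y$. Since $e^{-2\tau}\|\nabla G(\tau)\|_\infty$ is integrable, Gr\"onwall's lemma gives
\[
\sup_{[0,t]}(|\alpha|+|\beta|)\lesssim1+\int_0^t\big(\|\nabla G\|_\infty+|S|\big)\dd\tau.
\]
By induction on the order, $\Psi_t^{-1}-\mathrm{id}$ is tame in $C^{r+1}$. We reach $N+\gamma$ in $N$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}(a)]
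For $t\le t'\le t+1$, interpolate between \eqref{Gconv} and Lemma \ref{tame}. This shows that $G(t')-G(t)$ is exponentially small in $C^{N+\gamma/2}$. Hence $G(t)\to G_\infty$ in that space. Since $\Phi_t^{-1}(v,u)=\Psi_t^{-1}(v+tG_\infty(u),u)$, the map $\Phi_t^{-1}-\mathrm{id}$ is tame in $C^{N+\gamma/2}$.

The vector field $W=(\partial_t\Phi_t)\circ\Phi_t^{-1}$ is
\begin{equation}\label{W}
W(t,v,u)=\Big(G(t,q)-G_\infty(u)-t\e\,(G(t,q)\cdot\nabla)G_\infty(u),\ \e\,G(t,q)\Big),
\end{equation}
where $q=u-\e(v+tG_\infty(u))$. Therefore
\begin{equation}\label{Wbound}
|W|\lesssim\|G(t)-G_\infty\|_\infty+(t+\jb v)e^{-2t}\lesssim\jb ve^{-\theta t}.
\end{equation}
We have $\partial_t\Phi_t^{-1}=-(W\cdot\nabla)\Phi_t^{-1}$. On the unit ball $B$ centered at $(v,u)$, it follows that $|\Phi_{t'}^{-1}-\Phi_t^{-1}|\lesssim(1+t)^n\min(1,\jb ve^{-\theta t})$. Interpolating again, we get for every small $\delta>0$
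\[
\|\Phi_{t'}^{-1}-\Phi_t^{-1}\|_{C^N(B)}\lesssim(1+t)^n\big(\jb ve^{-\theta t}\big)^\delta.
\]
So $\Phi_t^{-1}$ converges in $C^N_{\rm loc}$, and its derivatives of orders $1$ to $N$ are $O(\jb v^\delta)$ uniformly in $t$. The claim follows from the chain rule and \eqref{weights}.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:reg}(b)]
Fix $k'\in(3,k)$. We have $\partial_tg+\Div_b(Gg)+\e\Div_a(Gg)=0$, with $G$ evaluated at $a-\e b$. Integrating in $b$ gives, with $q$ as in \eqref{W},
\[
\partial_tQ[h(t)](u)=-4\e\Div_u\int G(t,q)\,h(t,v,u)\dd v.
\]
By part (a), this is $O(e^{-2t})$, which proves the first estimate.

Next, \eqref{rhog} reads $\varrho(t,y)=4\int h\big(t,b-tG_\infty(y+\e b),y+\e b\big)\dd b$. For large $t$, the map $b\mapsto v=b-tG_\infty(y+\e b)$ is a diffeomorphism of $\R^2$ with Jacobian $1+O(te^{-2t})$, and $|b|\lesssim|v|+t$. Hence
\[
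|\varrho(t,y)-Q[h(t)](y)|\lesssim e^{-2t}\int(t+|v|)\jb v^{-k'}\dd v\lesssim te^{-2t}.
\]
For bounded $t$ the estimate on $\varrho(t)-Q_\infty$ is trivial.

For the force, write $K=K_1+K_2$, where $K_1$ is integrable and $K_2$ is bounded and Lipschitz. By \eqref{qrate} and $\jb vf_0\in L^1$,
\[
\|G(t)-G_\infty\|_\infty\lesssim\|\varrho(t)-Q_\infty\|_\infty+\int|q(t)-a_\infty|\dd\nu\lesssim(1+t)e^{-2t}.
\]
Finally, $|\partial_th|=|W\cdot\nabla h|\lesssim(1+t)e^{-2t}$ by \eqref{Wbound} and part (a).
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:reg}(c)]
Write $E=G_\infty$. This field is a gradient, and $\Div E=-\frac\mu2Q_\infty\in C^1$. The function $\zeta(y)=\jb y$ is strictly convex with bounded gradient. Symmetrization gives
\begin{equation}\label{positive}
\int\nabla\zeta\cdot E\,\Div E=\frac18\iint(\nabla\zeta(y)-\nabla\zeta(y'))\cdot K(y-y')\,Q_\infty(y)Q_\infty(y')\dd y\dd y'>0.
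\end{equation}
Since $EQ_\infty\in L^1$, this shows that $\Div(EQ_\infty)\ne0$.

\emph{The density and the force.} By \eqref{Phiconv} and \eqref{qrate}, $t^{-1}e^{2t}(q(t)-a_\infty)$ converges to $-E(a_\infty)$ and is $O(\jb{b_0})$ for $t\ge1$. So, for every bounded $\chi\in C^1$ with bounded gradient,
\[
t^{-1}e^{2t}\int\chi\,(\varrho(t)-Q_\infty)\longrightarrow-\int\nabla\chi\cdot E\,Q_\infty.
\]
This proves the lower bound for the density. Taking for $\chi$ the convolution of $K$ with a test function, we see that the bounded family $t^{-1}e^{2t}(G(t)-E)$ converges weakly-$*$ to a field $H$. It satisfies $\Div H=\Div(E\Div E)\ne0$, which proves the lower bound for the force.

\emph{The distribution function.} Let $\Gamma=H-2(E\cdot\nabla)E=H-\nabla|E|^2$. Recall that $G(t)\to E$ in $C^1$. By \eqref{W}, $t^{-1}e^{2t}W$ is locally bounded for $t\geq1$ and converges weakly to $(\Gamma(u),0)$. For $\chi\in C_c^\infty(\R^4)$ we have $\frac{\mathrm d}{\mathrm dt}\int\chi h=\int(W\cdot\nabla\chi)h$, and thus
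\[
t^{-1}e^{2t}\int\chi\,(f_\infty-h(t))\longrightarrow\frac12\int\Gamma(u)\cdot\nabla_v\chi\,f_\infty.
\]
It suffices to find $\chi$ for which this limit is nonzero. Suppose that there is none. Then $\Gamma(u)\cdot\nabla_vf_\infty=0$ almost everywhere. Since $f_\infty$ decays in $v$, it follows that $\Gamma=0$ almost everywhere on the open set $O=\{Q_\infty>0\}$. In the sense of distributions,
\[
-\Div\Gamma=\Delta|E|^2-\Div(E\Div E)=P+E\cdot\nabla\Div E,\qquad P:=2|\nabla E|^2-(\Div E)^2\ge0.
\]
The right side vanishes on $O$. Outside $O$ we have $\nabla\Div E=0$, because $Q_\infty\ge0$. Integration by parts and Plancherel's identity $\|\nabla E\|_{L^2}=\|\Div E\|_{L^2}$ give
\[
\int_OP=-\int_{\R^2}E\cdot\nabla\Div E=\int_{\R^2}(\Div E)^2=\int_{\R^2}P.
\]
Hence $P=0$ almost everywhere outside $O$, and $\Div\Gamma=0$ on all of $\R^2$. We test this identity against $\zeta$. A cutoff argument justifies this, since $E\in L^3$ and $\jb y^{-1}\in L^3$. We obtain
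\[
\int|E|^2\Delta\zeta+\int\nabla\zeta\cdot E\,\Div E=0.
\]
This contradicts \eqref{positive}, because $\Delta\zeta>0$.
\end{proof}

\section{Asymptotic completeness}\label{sec:wave}

We prove Theorem \ref{thm:wave}. Fix $f_\infty\in\X$. Set $\nu_\infty=f_\infty\dd x\dd v$ and $G_\infty=-\frac\mu2K*Q[f_\infty]$, which is bounded and log-Lipschitz. In this section characteristics are labelled by asymptotic data $p=(v,u)$, and the weight is $w=\jb v$.

\subsection{Uniqueness}

\begin{lemma}\label{two}
Consider two solutions on $[T_0,T]\subset[0,\infty)$. Assume that each is the image of $\nu_\infty$ under a labelling $p\mapsto(b_i,a_i)$ of its characteristics, and that $\varrho_i^\sharp\le A$. Let
\[
\mathcal D(t)=\sup_pw^{-\theta}\big(|a_1-a_2|+|b_1-b_2|\big)(t).
\]
If $\mathcal D(T)\le\eta\le1$, then $\mathcal D\le C(1+T)\eta^\gamma$ on $[T_0,T]$, where $C$ and $\gamma>0$ depend only on $A$ and $f_\infty$.
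\end{lemma}

\begin{proof}
Let $Y(\tau)=\eta+\sup_pw^{-\theta}\int_\tau^T|G_1(s,q_1)-G_2(s,q_2)|\dd s$. Then $\mathcal D\le2Y$ and $|q_1-q_2|\le w^\theta(\eta+2e^{-2\tau}Y)$. Lemma \ref{kernel}(b),(c) gives
\[
|G_1(\tau,q_1)-G_2(\tau,q_2)|\lesssim w^\theta\omega(\eta+2e^{-2\tau}Y).
\]
We conclude as in Lemma \ref{backward}.
\end{proof}

Suppose that two solutions with data in $\X$ scatter to $f_\infty$. Label the characteristics of each by $p=\Phi_\infty(z)$. By \eqref{weights} and Proposition \ref{sharp}, the densities $\varrho_i^\sharp$ are bounded. By \eqref{Phiconv}, $\mathcal D(T)\lesssim e^{-\theta T}$. Lemma \ref{two} with $T\to\infty$ gives $\mathcal D(0)=0$, so the initial data agree.

\subsection{Existence}
For $T>0$, give the label $p=(v,u)$ to the point $b(T)=v+TG_\infty(u)$, $a(T)=u$, and assign to it the value $f_\infty(p)$. Let $f^T$ be the solution provided by Proposition \ref{wp}, and $G$ its rescaled force. By Lemmas \ref{density} and \ref{kernel}(c), $G$ is continuous in time with values in $L^\infty$.

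Assume that
\begin{equation}\label{boot}
\|G(t)-G_\infty\|_\infty\le e^{-\theta t/2}\qquad\text{on }[t_1,T].
\end{equation}
The constants below depend only on $f_\infty$. Let $\sigma(t)=b(t)-v-tG_\infty(u)$ and $\bar\sigma=\max_{[t_1,T]}|\sigma|$. By \eqref{ode},
\[
|a-u|\lesssim e^{-2t},\qquad|q-u|\lesssim e^{-t}(w+\bar\sigma),\qquad|\dot\sigma|\lesssim e^{-\theta t/2}+|q-u|^\theta.
\]
Since $\sigma(T)=0$, we get $\bar\sigma\lesssim(w+\bar\sigma)^\theta$, and so $\bar\sigma\lesssim w^\theta$. Hence, on $[t_1,T]$,
\begin{equation}\label{waveest}
|a-u|\lesssim e^{-2t},\qquad|q-u|\lesssim e^{-t}w,\qquad|\sigma|\lesssim w^\theta e^{-\theta t/2}.
\end{equation}
In particular $|b-tG_\infty(q)|\lesssim w$, and Lemma \ref{density} gives $\varrho^\sharp\lesssim1$. Lemma \ref{kernel}(c), applied to the maps $q(t)$ and $u$, then yields
\[
\|G(t)-G_\infty\|_\infty\le C_2e^{-\theta t}.
\]
At $t=T$, this bound and \eqref{waveest} hold without assuming \eqref{boot}. Choose $T_0$ with $C_2e^{-\theta T_0/2}\le\frac12$. By continuity, \eqref{boot} and its consequences hold on $[T_0,T]$ for every $T>T_0$.

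For $T'>T$, compare $f^T$ and $f^{T'}$. By \eqref{waveest}, $\mathcal D(T)\lesssim e^{-\theta T/2}$. Lemma \ref{two} shows that the labelled characteristics converge on $[T_0,\infty)$ as $T\to\infty$. By Lemma \ref{kernel}(c), the forces converge uniformly. Let $f(t)$ be the image of $\nu_\infty$ under the limiting characteristics. It is the weak limit of $f^T(t)$, so it has a density bounded by $C_t\jb b^{-k}$, and $\varrho\lesssim1$. It generates the limiting force and is transported by it. Thus $f$ is a solution on $[T_0,\infty)$ satisfying \eqref{waveest}.

Extend $f$ to $[0,\infty)$ by Proposition \ref{wp}. The variable $b$ changes by a bounded amount on $[0,T_0]$, so $f(0)\in\X$. By \eqref{waveest}, the characteristic with label $(v,u)$ has $a_\infty=u$. Hence the limit measure of $f$ is $Q[f_\infty]$, which has no atoms, and \eqref{waveest} also gives $b_\infty=v$. By Theorem \ref{thm:res}(c), $f$ scatters to $f_\infty$.

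The last assertion of Theorem \ref{thm:wave} follows from Corollary \ref{cor} and time reversal, since $f_0$ and $f_\infty$ have the same $L^1$ and $L^\infty$ norms. \qed

\end{document}
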